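\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\ba}{\mathbf{a}}
\newcommand*{\bd}{\mathbf{d}}
\newcommand*{\bbm}{\mathbf{m}}
\newcommand*{\bp}{\mathbf{p}}
\newcommand*{\by}{\mathbf{y}}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks
\title[Independent random iterates]{A pointwise multiple ergodic theorem\\ with independent random iterates}
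\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Form independent increasing sequences $a^{(1)},\dots,a^{(\ell)}$ by keeping each natural number with a fixed probability $0<\sigma<1$.
We show that, almost surely, for all measure-preserving $T_0,\dots,T_\ell$ that generate a nilpotent group and all bounded $f_0,\dots,f_\ell$, the averages
\[
\frac1N\sum_{n=1}^N T_0^nf_0\cdot T_1^{a^{(1)}_n}f_1\cdots T_\ell^{a^{(\ell)}_n}f_\ell
\]
converge almost everywhere to the product of the conditional expectations.
Already for two commuting transformations this answers a question of Frantzikinakis, Lesigne and Wierdl.
The theorem extends to slowly decaying probabilities.
For two commuting transformations, both iterates may be random with probabilities $n^{-\alpha}$ and $n^{-\beta}$, $\alpha,\beta<2/5$.
\end{abstract}
\maketitle

\section{Introduction}
Let $T_1,\dots,T_\ell$ be invertible measure-preserving transformations of a probability space $(X,\mu)$.
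We call integer sequences $a^{(1)},\dots,a^{(\ell)}$ \emph{jointly good} for $T_1,\dots,T_\ell$ if for all $f_1,\dots,f_\ell\in L^\infty(X)$
\begin{equation}\label{eq:good}
\frac1N\sum_{n=1}^N T_1^{a^{(1)}_n}f_1\cdots T_\ell^{a^{(\ell)}_n}f_\ell\longrightarrow \bar f_1\cdots\bar f_\ell
\quad\text{almost everywhere.}
\end{equation}
Here $Tf=f\circ T$, and $\bar f_j$ is the conditional expectation of $f_j$ on the $T_j$-invariant sets.
Birkhoff's theorem is the case $\ell=1$, $a^{(1)}_n=n$.

With several factors, even the existence of a pointwise limit is hard to establish.
Norm convergence holds for polynomial iterates in every nilpotent group \cite{Wa}, while pointwise theorems such as \cite{Bo90,KMT} treat special patterns and rest on deep harmonic analysis.
Random iterates provide a test case.
Select each $m\in\N$ independently with probability $\sigma_m$, and list the selected integers as $a_1<a_2<\cdots$.
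We call $(a_n)$ a \emph{random sequence of exponent $\alpha$} if $\sigma_m=m^{-\alpha}$ with $0<\alpha<1$, and of \emph{exponent $0$} if $\sigma_m$ is a constant $\sigma\in(0,1)$.
In either case $a_n$ is almost surely of order $n^{1/(1-\alpha)}$.

\begin{theorem}[Bourgain \cite{Bo88}]\label{thm:bourgain}
Let $(a_n)$ be a random sequence of exponent $0<\alpha<1$.
Then, almost surely, the averages $\frac1N\sum_{n\le N}T^{a_n}f$ converge almost everywhere for every system $(X,\mu,T)$ and every $f\in L^\infty(X)$.
\end{theorem}

The exceptional set of sequences does not depend on the system, here or in any statement below.
Frantzikinakis, Lesigne and Wierdl proved a bilinear theorem of this kind.

\begin{theorem}[{\cite[Theorem 1.1]{FLW1}}]\label{thm:flw}
Let $(a_n)$ be a random sequence of exponent $0<\alpha<1/14$.
Then, almost surely, $(n)$ and $(a_n)$ are jointly good for every commuting pair $T,S$.
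\end{theorem}

For $T=S$ they later reached $\alpha<1/2$ \cite{FLW2}; see \cite{DMoS} for work on dependent selectors.
In \cite[\S1.2]{FLW1} they leave the following questions open.
\begin{enumerate}
\item[(Q1)] Does Theorem~\ref{thm:flw} hold when $\sigma_m$ is constant?
In this connection they point to a related divergence theorem \cite[Theorem 4]{LPRW}.
\item[(Q2)] Can commutativity be weakened, for instance to nilpotence?
It cannot simply be dropped \cite[Theorem 1.7]{FLW1}.
\item[(Q3)] Can both iterates be random and independent?
This is asked again in \cite{Fr,DMaS}.
\end{enumerate}
We know of no pointwise result on these questions in the literature.
Our main theorem answers (Q1) affirmatively, for any number of factors and any nilpotent group.

\begin{theorem}\label{MAIN}
For all $\ell,s\ge1$ there is $\alpha_0>0$ with the following property.
Let $a^{(1)},\dots,a^{(\ell)}$ be independent random sequences with exponents in $[0,\alpha_0)$.
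Then, almost surely, the sequences $(n),a^{(1)},\dots,a^{(\ell)}$ are jointly good for all $T_0,\dots,T_\ell$ that generate a nilpotent group of class at most $s$.

In particular, if all exponents are $0$, then almost surely this holds for every nilpotent group.
\end{theorem}

The probabilities may be arbitrarily close to $1$.
At $\sigma=1$ the conclusion is false, as one sees from an irrational rotation and its inverse.
For (Q3) we obtain a much larger, explicit range.

\begin{theorem}\label{thm:pair}
Let $(a_n)$ and $(b_n)$ be independent random sequences with exponents $0\le\alpha\le\beta<1$ such that
\[
\frac{2}{1-\alpha}+\frac{1}{1-\beta}<5 .
\]
Then, almost surely, they are jointly good for every commuting pair $T,S$.
If $\alpha=0$, one may also take $a_n=n$.
\end{theorem}

This covers all $\alpha,\beta<2/5$, and it allows $\beta$ to approach $2/3$ when $\alpha$ is small.
The same method gives a second answer to (Q2), with no algebraic hypothesis at all.

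\begin{theorem}\label{thm:entropy}
Let $(a_n)$ be a random sequence of exponent $0<\alpha<1/2$.
Then, almost surely:
\begin{enumerate}
\item for every $\ell$ and $S$, the sequences $(a_{n+1}),\dots,(a_{n+\ell})$ are jointly good for $S,\dots,S$;
\item the sequences $(n)$ and $(a_n)$ are jointly good for every pair $T,S$, commuting or not, in which $T$ has zero entropy.
\end{enumerate}
\end{theorem}

Zero entropy was used in place of commutativity, for polynomial iterates, by Frantzikinakis and Host \cite{FH}.
While (Q1) is settled completely, our answers to (Q2) and (Q3) are partial: $\alpha_0$ depends on the nilpotency class, and we do not reach the full range $\alpha,\beta<1$ in Theorem~\ref{thm:pair}.

Our starting point is the argument of Krause and Zorin-Kranich \cite{KZ} for random averages with weights such as $\exp(2\pi i n^{1+\epsilon})$.
The obstacle, there as here, is that the index $n$ of a selected integer depends on all earlier selections.
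They apply van der Corput's inequality twice and then alter the phase so that it no longer involves one of the selectors, which can be averaged out.
They also suggest using that inequality inductively.
We use these two devices in the opposite order.
First we detach one term of the sequence by conditioning on two surrounding terms.
This fixes the indexing outside a short window and leads to a problem about independent signs.
Then we apply van der Corput's inequality.
The products of signs that it creates are again independent, so the step can be repeated as often as the group requires.

Repeated differencing of random kernels also appears in \cite{Ch,FLW1}.
Our induction on polynomial maps is a form of PET induction \cite{Be,Le}, with the reduction step of Walsh \cite{Wa}.
Theorem~\ref{thm:pair} uses an estimate of Bri\"et and Gopi \cite{BG}, preceded by an extra Cauchy--Schwarz step in the spirit of \cite{AGKM,BCS}.

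In \S\ref{sec:preliminaries} we collect our tools and reduce the three theorems to Proposition~\ref{key}.
That proposition is proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Notation and tools}
We write $A\lesssim B$ for $A\le CB$.
The constant may depend on fixed parameters such as $\ell$, $s$ and the exponents, but not on $N$, the transformations or the functions.
Dependence on the realization of the random sequences is shown by a subscript $\omega$.
By linearity we may take all functions to be real-valued.

For a random sequence of exponent $\alpha$, Chernoff's inequality gives constants $C,c>0$ such that
\begin{equation}\label{eq:growth}
\PP\big(a_N>CN^{1/(1-\alpha)}\big)\lesssim e^{-cN}.
\end{equation}

The letter $\eps$, with any index, denotes independent uniform signs.
For a finite set $P$ and a class $\cC$ of functions bounded by $1$, put
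\[
R(P,\cC):=\E\sup_{\phi\in\cC}\Big|\sum_{\bbm\in P}\eps_{\bbm}\phi(\bbm)\Big|.
\]
We use three standard facts \cite{LT}.
First, $R(P,\cC)$ is increasing in $P$.
Second, for a finite class,
\begin{equation}\label{eq:finite}
R(P,\cC)\lesssim\sqrt{|P|\log(2|\cC|)}.
\end{equation}
Third, independent random points $\xi_n$ satisfy the symmetrization inequality
\begin{equation}\label{eq:symm}
\E\sup_{\phi\in\cC}\Big|\sum_n\big(\phi(\xi_n)-\E\phi(\xi_n)\big)\Big|
\le2\,\E\sup_{\phi\in\cC}\Big|\sum_n\eps_n\phi(\xi_n)\Big|.
\end{equation}

The next lemma is the case of degree four and multiplicity one of \cite[Theorem 1.1]{BG}.
It is stated there for Gaussian averages, which dominate averages over signs.

\begin{lemma}[Bri\"et--Gopi]\label{lem:BG}
Let $\psi_1,\dots,\psi_N$ be polynomials in $V$ variables.
Suppose that each $\psi_n$ is a sum of products of four distinct variables, and that no variable occurs twice in the same $\psi_n$.
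Then
\[
\E\sup_{z\in\{0,1\}^V}\Big|\sum_{n=1}^N\eps_n\psi_n(z)\Big|\lesssim V\sqrt{NV^{1/2}\log V}.
\]
\end{lemma}

Finally, we need a version of van der Corput's inequality that preserves independence.

\begin{lemma}\label{lem:vdC}
Let a set of at most $N$ indices be divided into $q$ groups $G$.
Let the pairs of distinct indices from a common group be divided into sets $\cE_1,\dots,\cE_r$, each of which is the edge set of a forest.
Let $v=(v_n)$ range over any collection of families of vectors of norm at most $1$ in real Hilbert spaces.
Then
\[
\E\sup_v\Big(\sum_G\Big\|\sum_{n\in G}\eps_nv_n\Big\|\Big)^2
\le qN+2q\sum_{i=1}^r\E\sup_v\Big|\sum_{\{n,n'\}\in\cE_i}\eps_{\{n,n'\}}\langle v_n,v_{n'}\rangle\Big|.
\]
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz to the sum over $G$ and expand the squares.
The diagonal contributes at most $qN$, and a pair $\{n,n'\}$ carries the sign $\eps_n\eps_{n'}$.
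Along the edges of a forest these products are independent uniform signs, as one sees by removing leaves one at a time.
\end{proof}

Suppose that the groups are ordered and have at most $H$ elements.
Then we may take for $\cE_t$, $1\le t<H$, the pairs in which $n'$ is the $t$-th successor of $n$ in its group, since these form disjoint paths.
We call them the \emph{successor forests}.

\subsection{Strategy}
We treat Theorems~\ref{MAIN}, \ref{thm:pair} and \ref{thm:entropy}(1) together.
In each case the iterates form a random sequence of points $\ba_n=(a_{n,1},\dots,a_{n,k})\in\N^k$ that is strictly increasing in every coordinate.
Label the transformations $T_1,\dots,T_k$.
Let $\cC$ be the class of all functions
\begin{equation}\label{eq:class}
\phi(\bbm)=\int_X h\cdot T_1^{m_1}f_1\cdots T_k^{m_k}f_k\,d\mu,\qquad \bbm\in\Z^k,
\end{equation}
where $|h|,|f_i|\le1$, and the space and the transformations range over all those allowed by the theorem in question.

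\subsubsection*{Reduction to coboundaries}
Write $f_i=\bar f_i+(f_i-\bar f_i)$ for each random coordinate $i$, and expand the product.
At most one coordinate is deterministic, so Birkhoff's theorem shows that the main term has the limit in \eqref{eq:good}.
It therefore suffices to fix a random coordinate $j$ and to show that the averages tend to $0$ whenever $\bar f_j=0$.

Put $S=T_j$, and let $(b_n)$ be the random sequence used in that coordinate.
In Theorem~\ref{thm:entropy} we shift the summation index, which changes the averages by $O(1/N)$.
Thus in all cases $a_{n,j}=b_n$.
Let $F_n=\prod_{i\ne j}T_i^{a_{n,i}}f_i$, and normalize so that $|f_i|\le1$ for $i\neq j$.

With $A_K=\frac1K\sum_{0\le i<K}S^i$, the function $f_j-A_Kf_j$ has the form $Sg-g$ with $g$ bounded.
The remaining part $A_Kf_j$ is controlled by
\[
\int_X\limsup_{N\to\infty}\frac1N\sum_{n=1}^NS^{b_n}|A_Kf_j|\,d\mu\lesssim_\omega\|A_Kf_j\|_{L^1}.
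\]
For a positive exponent, this follows from Theorem~\ref{thm:bourgain} and dominated convergence.
For exponent $0$, it follows from Birkhoff's theorem, because $b_n\lesssim_\omega n$.
The right-hand side tends to $0$ as $K\to\infty$.
Hence we may assume that $f_j=Sg-g$ with $|g|\le1/2$.

Since the summands are bounded, it is enough to let $N$ run through $\{\lfloor\rho^i\rfloor:i\in\N\}$, for each rational $\rho>1$.
We fix $\rho$ and restrict $N$ in this way for the rest of this section.

\subsubsection*{Detaching one term}
Let $J=1$ if $(b_n)$ has positive exponent, and let $J$ be any positive integer otherwise.
Put $Q=2J+k$.
Let $I$ be the set of integers $n>Q$ in one residue class modulo $Q$, and let $I_N=I\cap[1,N]$.
Let $\cF$ be generated by the other random sequences, if there are any, and by all $b_{n'}$ with $\operatorname{dist}(n',I)\ge J$.

The sequence $(b_n)$ is a Markov chain.
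Hence, given $\cF$, the variables $b_n$ with $n\in I$ are independent, and the conditional law $p_n$ of $b_n$ depends only on $b_{n-J}$ and $b_{n+J}$.
For $n\in I$, the other coordinates of $\ba_n$ are $\cF$-measurable.
(In Theorem~\ref{thm:entropy} this uses $J=1$ and $Q>k$.)
Put
\[
\tau_n:=\sum_m|p_n(m+1)-p_n(m)|.
\]
We claim that, almost surely, for every admissible system and almost every point,
\begin{align}
\frac1N\sum_{n\in I_N}F_n\cdot S^{b_n}f_j
&\approx\frac1N\sum_{n\in I_N}F_n\sum_mp_n(m)S^mf_j\label{sim:key}\\
&=O\Big(\frac1N\sum_{n\in I_N}\tau_n\Big),\label{sim:parts}
\end{align}
where $\approx$ means that the difference tends to $0$.
The two steps are justified as follows.

\begin{enumerate}
\item[\eqref{sim:key}] rests on the following deterministic statement.

\begin{proposition}\label{key}
Let $P=\{\bbm_1,\dots,\bbm_N\}\subset\prod_{i=1}^k[1,M_i]$ consist of integer points that increase strictly in every coordinate.
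Let $\delta>0$, and let $\cC$ be as in \eqref{eq:class}.

\textup{(a)} If $T_1,\dots,T_k$ are required to generate a nilpotent group of class at most $s$, then
$R(P,\cC)\lesssim(\max_iM_i)^{1-\gamma}$ for some $\gamma=\gamma(k,s)>0$.

\textup{(b)} If $k=2$, the transformations are required to commute, and $M_1^2M_2\le N^{5-\delta}$, then
$R(P,\cC)\lesssim N^{1-\delta/48}$.

\textup{(c)} If the transformations are required to be equal, and $\bbm_n=(m_{n+1},\dots,m_{n+k})$ for some $m_1<\dots<m_{N+k}\le N^{2-\delta}$, then
$R(P,\cC)\lesssim N^{1-\delta/8}$.
\end{proposition}

To deduce \eqref{sim:key}, let
\[
\Delta_N=\sup_{\phi\in\cC}\Big|\sum_{n\in I_N}\big(\phi(\ba_n)-\E(\phi(\ba_n)\mid\cF)\big)\Big|,
\]
where the conditional expectations are computed from the laws $p_n$.
This is a function of finitely many integer-valued random variables.
Applying \eqref{eq:symm} conditionally on $\cF$ gives
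$\E\Delta_N\le2\,\E R(\{\ba_n:n\in I_N\},\cC)$.

Take $\alpha_0=\gamma(\ell+1,s)$ in Theorem~\ref{MAIN}.
By \eqref{eq:growth} and the hypotheses on the exponents, parts (a), (b) and (c) then give, in the three theorems respectively,
$\E\Delta_N\lesssim N^{1-\kappa}$ for some $\kappa>0$.
So $\Delta_N/N$ is almost surely summable over our lacunary set.
By duality, $\Delta_N/N$ bounds the $L^1(X)$ norm of the difference in \eqref{sim:key}, for all admissible systems at once.
That difference therefore tends to $0$ almost everywhere.

\item[\eqref{sim:parts}] follows from $f_j=Sg-g$ by summation by parts.
Its right-hand side is controlled by the next lemma.

\begin{lemma}\label{lem:smooth}
Almost surely, $\limsup_N\frac1N\sum_{n\in I_N}\tau_n$ is $0$ if $(b_n)$ has positive exponent, and is $O(Q^{-1}J^{-1/2})$ if it has exponent $0$.
\end{lemma}
\end{enumerate}

Now sum over the $Q$ residue classes and, for exponent $0$, let $J\to\infty$.
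Only countably many null sets of sequences have been discarded.
This proves Theorems~\ref{MAIN}, \ref{thm:pair} and \ref{thm:entropy}(1), subject to the lemma and the proposition.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Suppose first that the exponent is positive.
Given $\cF$, exactly one integer strictly between $b_{n-1}$ and $b_{n+1}$ is selected.
So on that interval $p_n(m)$ is proportional to $\lambda_m=\sigma_m/(1-\sigma_m)$, which is decreasing.
Hence $\tau_n=2\max p_n\le2$.
Fix $K$.
If $b_{n+1}-b_n>K$, then
\[
\max p_n\le\frac{\lambda_{b_{n-1}+1}}{K\lambda_{b_{n-1}+K}}=\frac{1+o(1)}{K}\qquad(n\to\infty).
\]
Also $\PP(b_{n+1}-b_n\le K\mid b_1,\dots,b_n)\le K\sigma_n\to0$.
By the strong law for bounded martingale differences, the remaining $n$ almost surely have density $0$.
Letting $K\to\infty$ proves the first claim.

For exponent $0$ the gaps are independent geometric variables.
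So $b_n-b_{n-J}$ and $b_{n+J}-b_n$ are independent, with the same negative binomial law $\nu$.
This law is unimodal, and $\max\nu\lesssim J^{-1/2}$.
Therefore
\[
\E\tau_n=\sum_{u,u'}|\nu(u+1)\nu(u'-1)-\nu(u)\nu(u')|
\le2\sum_u|\nu(u+1)-\nu(u)|\lesssim J^{-1/2}.
\]
As $Q\ge2J$, the $\tau_n$ with $n\in I$ depend on disjoint sets of gaps.
They are thus independent and identically distributed, and the strong law applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(2)]
By uniform approximation we may assume that $f$ and $g$ take finitely many values.
Apply part (1) to the indicators of the level sets of $g$.
It shows that, for almost every $x$, the sequence $(g(S^{a_n}x))_n$ is generic for a Bernoulli measure with mean $\bar g(x)$.

For almost every $x$, the sequence $(f(T^nx))_n$ has mean $\bar f(x)$ and is generic for an ergodic component of the law of the process $(T^nf)_n$.
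Almost all of these components have zero entropy.

Every limit of the empirical measures of the pair of sequences is a joining of the two measures.
Bernoulli and zero-entropy systems are disjoint \cite{Fu}, so this joining is the product.
Hence $\frac1N\sum_{n\le N}f(T^nx)g(S^{a_n}x)\to\bar f(x)\bar g(x)$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:proof}
We begin with the algebra needed for part (a).
Let $\Gamma$ be the free nilpotent group of class $s$ on generators $t_1,\dots,t_k$.
Each admissible tuple $T_1,\dots,T_k$ defines a left action of $\Gamma$.
Let $\cP$ be the group of maps $\Z^k\to\Gamma$, under pointwise multiplication, generated by the constants $t_i$ and the maps $u_i(\bbm)=t_i^{m_i}$.
Write $u^{\bd}(\bbm)=u(\bbm+\bd)$.
Since $u_i^{\bd}=u_it_i^{d_i}$, these shifts act on $\cP$ by automorphisms.

The group $\cG=\cP\rtimes\Z^k$ is nilpotent.
Indeed, $\cP$ is nilpotent, being a subgroup of a power of $\Gamma$.
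In $\cG/[\cP,\cP]$ the constants are central, and the quotient by them is abelian.
A theorem of P.~Hall \cite{Ha} states that a group $\cG$ is nilpotent if it has a nilpotent normal subgroup $\cP$ with $\cG/[\cP,\cP]$ nilpotent.

Intersecting the lower central series of $\cG$ with $\cP$ gives shift-invariant normal subgroups
$\cP=\cP_1\supset\dots\supset\cP_r=\{1\}$ such that
\begin{equation}\label{eq:filtration}
u^{\bd}u^{-1}\in\cP_{i+1}\qquad(u\in\cP_i,\ \bd\in\Z^k,\ i<r).
\end{equation}

Consider the following game on finite sets $\cS\subset\cP$.
In one \emph{move}, we choose a \emph{pivot} $w\in\cS$, an opponent chooses $\bd\in\Z^k$, and $\cS$ is replaced by
\[
\cS[w,\bd]:=\{u,\,u^*:u\in\cS\setminus\{w\}\},\qquad u^*:=(uw^{-1})^{\bd}\,w .
\]
A move at most doubles the size of the set.

\begin{lemma}\label{lem:game}
For every $p$ there is $t$ such that any set with at most $p$ elements can be emptied in at most $t$ moves, whatever the opponent does.
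\end{lemma}
\begin{proof}
We prove the following by downward induction on $i$.
If $|\cS|\le p$ and $Z$ is a coset of $\cP_i$, then we can force $\cS\cap Z=\emptyset$ in a number of moves bounded in terms of $i$ and $p$, using only pivots from $Z$.
The lemma is the case $i=1$.

For $i=r$ the coset is a single point $w$.
One move suffices, because $u\ne w$ implies $u^*\ne w$.

Let $i<r$, and consider any move with pivot $w\in Z$.
If $u\notin Z$, then $u^*w^{-1}=(uw^{-1})^{\bd}\notin\cP_i$, so $u^*\notin Z$.
If $u\in Z$, then by \eqref{eq:filtration}
\[
u^*u^{-1}=(uw^{-1})^{\bd}(uw^{-1})^{-1}\in\cP_{i+1},
\]
so $u^*$ lies in the same coset of $\cP_{i+1}$ as $u$.
Thus such a move never puts an element into an unoccupied coset of $\cP_{i+1}$ inside $Z$.
At most $p$ of these cosets are occupied initially.
We empty them one after another by the induction hypothesis.
The size of the set stays bounded throughout, and hence so does the number of moves.
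\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(a)]
Let $M=\max_iM_i$, so that $|P|\le M$.
For a finite set $\cS\subset\cP$, let $\cC(\cS)$ be the class of functions
\[
\phi(\bbm)=\int_X\prod_{u\in\cS}f_u(u(\bbm)x)\,d\mu(x),\qquad|f_u|\le1,
\]
for arbitrary measure-preserving actions of $\Gamma$.
Then $\cC\subset\cC(\{1,u_1,\dots,u_k\})$.
By Lemma~\ref{lem:game}, it suffices to show that if $\cS$ can be emptied in at most $t$ moves, then
\begin{equation}\label{eq:induction}
R(P,\cC(\cS))\lesssim_t M^{1-\gamma_t},\qquad\gamma_t=\tfrac12(2k)^{-t},
\end{equation}
for every $P\subset[1,M]^k$ that increases strictly in every coordinate.

If $\cS$ is empty, then $\cC(\cS)=\{1\}$ and $R\le|P|^{1/2}$.
This gives the case $t=0$.
Suppose now that $\cS\neq\emptyset$ can be emptied in at most $t+1$ moves, starting with the pivot $w$.
By invariance of $\mu$,
\[
\phi(\bbm)=\langle f_w,v_{\bbm}\rangle,\qquad
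v_{\bbm}(x)=\prod_{u\in\cS\setminus\{w\}}f_u\big((uw^{-1})(\bbm)x\big).
\]
Hence $|\sum\eps_{\bbm}\phi(\bbm)|\le\|\sum\eps_{\bbm}v_{\bbm}\|_{L^2}$.
Substituting $w(\bbm)x$ for $x$ gives
\[
\langle v_{\bbm},v_{\bbm+\bd}\rangle=\int_X\prod_{u\in\cS\setminus\{w\}}f_u(u(\bbm)x)\,f_u(u^*(\bbm)x)\,d\mu(x).
\]
As a function of $\bbm$, this belongs to $\cC(\cS[w,\bd])$; factors with equal maps are simply multiplied together.

Let $K=\lceil M^{\gamma_t/k}\rceil$, and group the points of $P$ by the value of $\lfloor(m_1+\dots+m_k)/K\rfloor$.
There are $O(M/K)$ groups.
Two points of one group have the form $\bbm,\bbm+\bd$ with $\bd\in[1,K]^k$.
For fixed $\bd$ these pairs form disjoint paths; let $P_{\bd}\subset P$ be the set of their lower points.
Lemma~\ref{lem:vdC} and the induction hypothesis give
\[
R(P,\cC(\cS))^2\lesssim\frac MK\Big(M+\sum_{\bd\in[1,K]^k}R\big(P_{\bd},\cC(\cS[w,\bd])\big)\Big)
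\lesssim_t\frac MK\big(M+K^kM^{1-\gamma_t}\big)\lesssim\frac{M^2}{K}.
\]
This is \eqref{eq:induction} for $t+1$.
\end{proof}

In the other two parts we stop differencing once only short translations remain.
The \emph{span} of a finite set of integers is its largest element minus its smallest.

\begin{proof}[Proof of Proposition~\ref{key}(b)]
Write $\bbm_n=(a_n,b_n)$ and $\phi(\bbm_n)=\int h\cdot T^{a_n}f\cdot S^{b_n}g\,d\mu$.
Let $L_i=M_i/N\ge1$, so that $L_1^2L_2\le N^{2-\delta}$.
Put
\[
H=\lceil N^{\delta/12}\rceil,\qquad K_1=H^2L_1,\qquad K_2=H^2K_1L_2 .
\]
Note that $K_1\lesssim N/H$.

\emph{First differencing.}
Cut $[1,N]$ into groups of $H$ consecutive indices; the last may be shorter.
Discard the groups on which $(a_n)$ has span greater than $K_1$ or $(b_n)$ has span greater than $H^2L_2$.
There are at most $2N/H^2$ such groups, so at most $2N/H$ indices are lost.

We have $\phi(\bbm_n)=\langle f,v_n\rangle$ with $v_n=T^{-a_n}(h\cdot S^{b_n}g)$.
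Lemma~\ref{lem:vdC}, applied with the successor forests, gives
\begin{equation}\label{eq:first}
R(P,\cC)^2\lesssim\frac{N^2}{H}+N\max_{1\le t<H}\E\sup|\Lambda_t|,\qquad
\Lambda_t=\sum_n\eps_n\langle v_n,v_{n+t}\rangle .
\end{equation}
The sum runs over those $n$ for which $n$ and $n+t$ lie in the same remaining group.
Suprema are over the systems and the functions.

Fix $t$, and put $d_n=a_{n+t}-a_n\in[1,K_1]$.
By commutativity,
\[
\langle v_n,v_{n+t}\rangle=\langle h\cdot T^{-d_n}h,\,y_n\rangle,\qquad
y_n=S^{b_n}g\cdot T^{-d_n}S^{b_{n+t}}g .
\]

\emph{Second differencing.}
For each $d$, cut the set $\{n:d_n=d\}$ into groups of $H$ successive elements; again the last may be shorter.
This produces at most $N/H+K_1\lesssim N/H$ groups.
Discard those on which $(b_n)$ has span greater than $K_2$.
For each $d$ there are at most $M_2/K_2$ of them, so at most $K_1HM_2/K_2=N/H$ indices are lost.

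The function $h\cdot T^{-d_n}h$ is the same throughout a group, so
\[
|\Lambda_t|\le\frac NH+\sum_G\Big\|\sum_{n\in G}\eps_ny_n\Big\|_{L^2}.
\]
A second application of Lemma~\ref{lem:vdC} with the successor forests yields
\begin{equation}\label{eq:second}
\E\sup|\Lambda_t|^2\lesssim\frac{N^2}{H}+N\max_{1\le t'<H}\E\sup\Big|\sum_n\eps_n\langle y_n,y_{n'}\rangle\Big|,
\end{equation}
where $n'$ is the $t'$-th successor of $n$ in its group.

\emph{The local estimate.}
Let $\Z^2$ act by $(i,j)x=T^iS^jx$.
Each $\langle y_n,y_{n'}\rangle$ is the integral of a product of four translates of $g$.
By invariance it equals
\[
\int_X\prod_{i=1}^4g(\bp_{n,i}x)\,d\mu(x)
=\int_X\frac1{|B|}\sum_{\by\in B}\prod_{i=1}^4g\big((\by+\bp_{n,i})x\big)\,d\mu(x)
\]
for some points $\bp_{n,i}$ of $B=\Z^2\cap([0,K_1]\times[0,2K_2])$ that do not depend on the system.
Consequently the supremum in \eqref{eq:second} is at most
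\[
\frac1{|B|}\sup_{z_1,\dots,z_4\in[-1,1]^{B+B}}\Big|\sum_n\eps_n\sum_{\by\in B}\prod_{i=1}^4z_i(\by+\bp_{n,i})\Big|.
\]
The expression is linear in each $z_i$.
Splitting into positive and negative parts and passing to extreme points, we may restrict to $\{0,1\}$-valued $z_i$ at the cost of a factor $16$.
For fixed $n$, no variable occurs twice.
So Lemma~\ref{lem:BG} applies with $V=4|B+B|\le16|B|$.
Since $|B|\lesssim K_1K_2=H^6L_1^2L_2\le H^6N^{2-\delta}$, it bounds the expectation by a constant times
\[
\sqrt{N|B|^{1/2}\log N}\lesssim N\sqrt{H^3N^{-\delta/2}\log N}\lesssim N/H .
\]
Now \eqref{eq:second} gives $\E\sup|\Lambda_t|\lesssim NH^{-1/2}$, and \eqref{eq:first} gives $R(P,\cC)\lesssim NH^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(c)]
Let $M=m_{N+k}$, $H=\lceil N^{\delta/4}\rceil$ and $K=H^2M/N$.
Cut $[1,N]$ into groups of $H$ consecutive indices; the last may be shorter.
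To each group attach the span of the set of all coordinates of its points $\bbm_n$.
A gap $m_{i+1}-m_i$ contributes to at most $k$ of these spans, so their sum is at most $kM$.
Discarding the groups with span greater than $K$ therefore loses at most $kN/H$ indices.

Write $S$ for the common transformation, and put $v_n=\prod_{i=1}^kS^{m_{n+i}}f_i$.
Lemma~\ref{lem:vdC} gives
\[
R(P,\cC)^2\lesssim\frac{N^2}{H}+N\max_{1\le t<H}\E\sup\Big|\sum_n\eps_n\langle v_n,v_{n+t}\rangle\Big|,
\]
with $n$ and $n+t$ in the same remaining group.

After composing with $S^{-m_{n+1}}$, each inner product is the integral of a product of $2k$ factors of the form $f_i(S^jx)$ with $0\le j\le K$.
Use a separate vector of variables in $[-1,1]^{\{0,\dots,\lfloor K\rfloor\}}$ for each of the $2k$ factors.
The sum over $n$ is linear in each vector, so its absolute value is largest at one of at most $2^{2k(K+1)}$ choices of signs.
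By \eqref{eq:finite}, the expectation above is
\[
\lesssim\sqrt{NK}=H\sqrt M\le HN^{1-\delta/2}\lesssim N/H .
\]
Hence $R(P,\cC)\lesssim NH^{-1/2}$.
\end{proof}

All three parts of Proposition~\ref{key} are now established, and with them Theorems~\ref{MAIN}, \ref{thm:pair} and \ref{thm:entropy}.

\end{document}
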